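\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheoremstyle{frontthm}{3mm}{1mm}{\itshape}{}{\bfseries}{.}{ }
  {\thmnumber{(#2) }\thmname{#1}}
\newtheoremstyle{frontrem}{3mm}{1mm}{\normalfont}{}{\itshape}{.}{ }
  {\thmnumber{\textup{\textbf{(#2)}} }\thmname{#1}}
\theoremstyle{frontthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{frontrem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\DeclareMathOperator{\Coho}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

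\title{A short proof of the resolution property for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gross's theorem that every $2$-dimensional scheme
which is proper over a noetherian ring has the resolution property. The
argument needs no projective model and no separate treatment of non-normal or
non-reduced schemes. It also shows that direct sums of vector bundles of
rank $2$ suffice.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

One says that a noetherian scheme has the \emph{resolution property} if each of
its coherent sheaves is a quotient of a vector bundle, that is, of a locally
free sheaf of finite rank. The significance of this condition is explained by
Totaro in \cite{Tot04}.

The purpose of this note is to simplify the proof of the theorem of Gross
\cite[5.1]{Gro12} that all $2$-dimensional schemes proper over a noetherian
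ring have the resolution property. We obtain it in a sharper form: \emph{every
coherent sheaf on such a scheme is a quotient of a finite direct sum of vector
bundles of rank $2$} (Theorem \ref{THM:main}). The same follows for separated
surfaces of finite type over a field, or over any noetherian Jacobson ring
(Corollary \ref{COR:separated}).

\medskip

Throughout, $A$ is a noetherian ring and $X$ is a noetherian scheme of
dimension $\leq 2$. It may be reducible and have embedded components.

\medskip

For schemes with an ample family of line bundles the resolution property is
classical \cite[Expos\'e II, 2.2]{SGA6}. But a proper normal surface can have
trivial Picard group \cite{Sch99}, and then bundles of higher rank have to be
constructed. Schr\"oer and Vezzosi did this for normal separated surfaces over
a field \cite[2.1]{SV04}. Gross reached the general case in four steps. He
finds large quasiprojective open subsets by means of Chow's Lemma, pinching and
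deformation theory. He decomposes local syzygy modules using basic element
theory. He studies partial cohomological ampleness under alterations. Finally,
he builds positive vector bundles on a projective model and descends them.

Later, Mathur \cite{Mat21} used formal gluing to treat surfaces over a field
that are algebraic spaces or normal tame stacks. Mathur and Schr\"oer
\cite{MS23} proved, by descent along flat neighborhoods, that reduced excellent
separated schemes have the resolution property away from codimension $3$. This
gives another proof of Gross's theorem when $X$ is reduced and excellent.

\medskip

We keep the outline of \cite{SV04} and \cite{Gro12}. One reduces to a sheaf
$\shF$ that restricts to a line bundle $\shN$ outside a finite set $S$, and
glues local extension classes, as in Serre's construction of vector bundles.
The obstruction lies in a second cohomology group. The one we meet, that of
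$\shN^{-2}$, occurs in both papers, and working along the complement of a dense
affine open set is also the starting point of \cite{MS23}.

The simplification comes from two observations. First, a vector bundle mapping
to $\shF$ need not surject onto it at the points of $S$. On a \emph{punctured}
neighborhood of such a point, two sections generate $\shF$, and their only
syzygy is the Koszul relation. We glue these Koszul sequences on $X-S$ and fill
in the punctures afterwards. No syzygies of higher rank appear, so no auxiliary
positive bundles are needed. Second, the remaining obstruction vanishes without
any ampleness. The groups in question are quotients of the finitely generated
module $\Coho^2(X,\shO_X)$, and their direct limit is the second cohomology of
an affine scheme.

\medskip

Section \ref{SEC:thick} constructs the line bundle, Section \ref{SEC:gluing}
carries out the gluing, and Section \ref{SEC:vanishing} removes the
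obstruction. The theorem is deduced in Section \ref{SEC:proof}. Apart from the
Leray spectral sequence and the description of extensions by $\Ext^1$, its
proof relies on the following standard facts about a noetherian scheme $Y$.

\begin{enumerate}[label=(\Alph*),itemsep=0.3em]
\item\label{F:sections}
If $s$ is a global section of a line bundle $\shL$, with non-vanishing locus
$Y_s$, and $\shM$ is quasicoherent, then division by $s^n$ gives an isomorphism
$\varinjlim_n \Coho^0(Y,\shM\otimes\shL^n)\simeq\Coho^0(Y_s,\shM)$
\cite[II.5.14]{Har77}.

\item\label{F:dimension}
Cohomology on $Y$ commutes with direct limits of sheaves. If a sheaf vanishes
outside a closed subset of dimension $\leq d$, its cohomology vanishes in
degrees $>d$ \cite[III.2.7, III.2.9, III.2.10]{Har77}.

\item\label{F:affine}
Direct images of quasicoherent sheaves under an open immersion
$\iota\colon U\to Y$ are quasicoherent \cite[II.5.8]{Har77}. If the scheme $U$
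and the morphism $\iota$ are affine, then $\Coho^q(Y,\iota_*\shO_U)=0$ for
$q>0$ \cite[1.3.1, 1.3.3]{EGAIII}.

\item\label{F:finite}
If $Y$ is proper over $A$, the $A$-modules $\Coho^q(Y,\shO_Y)$ are finitely
generated \cite[3.2.1]{EGAIII}.
\end{enumerate}

\section{Line bundles on thick open subsets}
\label{SEC:thick}

In this section we show that, after deleting finitely many points, the
complement of a dense open set is cut out by a section of a line bundle. The
section is allowed to be a zero divisor, which is why embedded components cause
no trouble.

The \emph{codimension} of a point $x\in X$ is $\dim\shO_{X,x}$. Points of
codimension $2$ are closed. A locally closed subset consisting of such points
is therefore finite, since its irreducible components are singletons. As in
\cite{Gro12}, an open subset $V\subset X$ is called \emph{thick} if it contains
all points of codimension $\leq 1$. Its complement is then a finite set of
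closed points.

\begin{prop}\label{PROP:line_bundle}
Let $U\subset X$ be a dense open subset. Then there are a thick open subset
$V\supset U$, a line bundle $\shL$ on $V$ and a section $s\in\Coho^0(V,\shL)$
with $V_s=U$.
\end{prop}

\begin{proof}
The closed set $Z=X-U$ contains no generic point of $X$. So the points of $Z$
that have codimension $1$ in $X$ are generic points of $Z$; call them
$\eta_1,\dots,\eta_r$. By prime avoidance, choose $t_i$ in the maximal ideal of
$\shO_{X,\eta_i}$ but in no minimal prime, and represent it by a function on an
open neighborhood $V_i$ of $\eta_i$.

The point $\eta_i$ is a generic point both of $Z$ and of the zero set of $t_i$.
Remove from $V_i$ all other irreducible components of these two sets. Then the
zero set of $t_i$ is $Z\cap V_i$, and $V_i\cap V_k\subset U$ for $i\neq k$.

Put $V_0=U$, $t_0=1$ and $V=V_0\cup\dots\cup V_r$, which is thick. For
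$i\neq k$ the functions $t_i$ and $t_k$ are units on $V_i\cap V_k$. Their
quotients $t_i/t_k$ are the transition functions of a line bundle $\shL$ on
$V$, and the $t_i$ glue to a section $s$ with $V_s=U$.
\end{proof}

\section{Gluing Koszul sequences}
\label{SEC:gluing}

We now construct vector bundles of rank $2$. Fix a thick open subset
$j\colon V\hookrightarrow X$ with complement $S$, and a quasicoherent sheaf
$\shF$ on $X$ whose restriction $\shN=\shF|_V$ is a line bundle. Nothing is
assumed about the stalks of $\shF$ at the points of $S$.

\subsection*{Local generators}

\begin{lem}\label{LEM:two_generators}
Every $z\in S$ has an open neighborhood $W$ with $W\cap S=\{z\}$ and two
sections $f,g\in\Coho^0(W,\shF)$ that generate $\shN$ on $W\cap V$.
\end{lem}

\begin{proof}
Start with an affine open neighborhood $W=\Spec R$ such that $W\cap S=\{z\}$.
For every closed subset $Y\subset W\cap V$, some element of $\Coho^0(W,\shF)$
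generates $\shN$ at all generic points $\mathfrak p_1,\dots,\mathfrak p_r$ of
$Y$. Indeed, as $\shF$ is quasicoherent, there is a section
$u_i\in\Coho^0(W,\shF)$ generating $\shN$ at $\mathfrak p_i$. As these primes
are pairwise incomparable, there is an $a_i\in R-\mathfrak p_i$ lying in
$\mathfrak p_k$ for all $k\neq i$. Then $\sum a_iu_i$ is such an element.

Choose $f$ in this way for $Y=W\cap V$, and then $g$ for the zero set $Y'$ of
$f$ in $W\cap V$. The generic points of $Y'$ have codimension $\geq 1$, and
each common zero of $f$ and $g$ in $W\cap V$ is a proper specialization of one
of them. Hence the common zeros form a finite set of points of codimension $2$,
which we remove from $W$.
\end{proof}

In the situation of the lemma, the Koszul sequence
\begin{equation}\label{EQ:koszul}
0\longrightarrow \shN^{-1}\xrightarrow{\,(-g,\,f)\,}\shO^{\oplus 2}
\xrightarrow{\,(f,\,g)\,}\shN\longrightarrow 0
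\end{equation}
is exact on $W\cap V$, because near each point one of $f$, $g$ is a basis of
$\shN$. Both its middle term and its map to $\shF$ are defined on all of $W$.

\subsection*{Global extensions}

Over an open subset $V'\subset V$, extensions of $\shN$ by $\shN^{-1}$ are
classified by $\Ext^1_{V'}(\shN,\shN^{-1})=\Coho^1(V',\shN^{-2})$, compatibly
with restriction. The next result adapts the gluing argument of
\cite[\S2]{SV04} and \cite[\S2]{Gro12} to extensions that are only defined
on $V$.

\begin{prop}\label{PROP:gluing}
Suppose that $\Coho^2(X,j_*\shN^{-2})=0$. Then there are a vector bundle $\shE$
of rank $2$ on $X$ and a map $\shE\to\shF$ that is surjective over $V$.
\end{prop}

\begin{proof}
For each $z\in S$ choose $W_z$, $f_z$, $g_z$ as in Lemma
\ref{LEM:two_generators}, and let $e_z\in\Coho^1(W_z\cap V,\shN^{-2})$ be the
class of \eqref{EQ:koszul}. The Leray spectral sequence of $j$ gives an exact
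sequence
\[
\Coho^1(V,\shN^{-2})\longrightarrow\Coho^0(X,R^1j_*\shN^{-2})
\longrightarrow\Coho^2(X,j_*\shN^{-2})=0.
\]
The sheaf $R^1j_*\shN^{-2}$ vanishes outside the finite set $S$ of closed
points. So the middle group is the sum of its stalks,
\[
\bigoplus_{z\in S}\ \varinjlim_{W\ni z}\Coho^1(W\cap V,\shN^{-2}),
\]
and the first map is given by restriction. After shrinking the $W_z$, we
therefore find a class in $\Coho^1(V,\shN^{-2})$ that restricts to $e_z$ for
every $z$. Let
\[
0\longrightarrow\shN^{-1}\longrightarrow\shE_V
\overset{\pi}{\longrightarrow}\shN\longrightarrow 0
\]
be the corresponding extension on $V$. Then $\shE_V$ is a vector bundle of rank
$2$, and over $W_z\cap V$ there is an isomorphism
$\alpha_z\colon\shO^{\oplus2}\to\shE_V$ with $\pi\circ\alpha_z=(f_z,g_z)$.

Glue $\shE_V$ to the free sheaves $\shO_{W_z}^{\oplus2}$ by means of the
$\alpha_z$. For $z\neq z'$ the overlap $W_z\cap W_{z'}$ lies in $V$, and there
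we use $\alpha_{z'}^{-1}\circ\alpha_z$, so that the cocycle condition holds.
The result is a vector bundle $\shE$ of rank $2$ on $X$. The maps $\pi$ and
$(f_z,g_z)\colon\shO_{W_z}^{\oplus2}\to\shF|_{W_z}$ agree on overlaps and
define the required map $\shE\to\shF$.
\end{proof}

\section{Vanishing of the obstruction}
\label{SEC:vanishing}

This section contains the only use of properness. The argument rests on the
classical description of the cohomology of the complement of a divisor as a
direct limit over the order of the poles.

\begin{prop}\label{PROP:vanishing}
Suppose that $X$ is proper over $A$. Let $U\subset X$ be a dense affine open
subset, and let $j\colon V\hookrightarrow X$, $\shL$ and $s$ be as in
Proposition \ref{PROP:line_bundle}. Then $\Coho^2(X,j_*\shL^n)=0$ for all
$n\gg0$.
\end{prop}

\begin{proof}
Multiplication by $s$ makes the sheaves $j_*\shL^n$, $n\geq0$, into a direct
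system. The sections $s^n$ define compatible maps
$\sigma_n\colon\shO_X\to j_*\shL^n$, which are isomorphisms over $U$. Let
$\shB_n$ be the image of $\sigma_n$. In the factorization
\[
\Coho^2(\sigma_n)\colon\ \Coho^2(X,\shO_X)\longrightarrow\Coho^2(X,\shB_n)
\longrightarrow\Coho^2(X,j_*\shL^n)
\]
both arrows are surjective by \ref{F:dimension}. Indeed,
$\Coho^3(X,\ker\sigma_n)=0$ because $\dim X\leq2$, and
$\Coho^2(X,\coker\sigma_n)=0$ because $\dim(X-U)\leq1$.

The inclusion $\iota\colon U\hookrightarrow X$ is affine, as $X$ is separated.
Applying \ref{F:sections} to $W\cap V$ for every open $W\subset X$, we get
$\varinjlim j_*\shL^n=\iota_*\shO_U$. So \ref{F:dimension} and \ref{F:affine}
give
\[
\varinjlim_n\Coho^2(X,j_*\shL^n)=\Coho^2(X,\iota_*\shO_U)=0.
\]
Thus each element of $\Coho^2(X,\shO_X)$ is killed by $\Coho^2(\sigma_n)$ for
all large $n$. By \ref{F:finite}, finitely many elements generate this
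$A$-module. Hence the $A$-linear surjection $\Coho^2(\sigma_n)$ is zero for all
$n\gg0$, and its target vanishes.
\end{proof}

\section{Proof of the resolution property}
\label{SEC:proof}

It remains to combine the three propositions.

\begin{thm}\label{THM:main}
Let $X$ be a scheme of dimension $\leq2$ that is proper over a noetherian ring.
Then every coherent sheaf $\shM$ on $X$ is a quotient of a finite direct sum of
vector bundles of rank $2$. In particular, $X$ has the resolution property.
\end{thm}

\begin{proof}
Every affine open subset of $X$ lies in a dense one. To see this, choose for
each irreducible component that it misses a non-empty affine open subset of $X$
meeting only that component, and take the union of all these sets, which are
pairwise disjoint. So $X$ is covered by finitely many dense affine open subsets
$U$, and on each of them $\shM$ is generated by finitely many sections. It
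therefore suffices to find, for one such $U$ and one $m\in\Coho^0(U,\shM)$, a
vector bundle $\shE$ of rank $2$ on $X$ and a map $\shE\to\shM$ whose image
contains $m$.

Take $j\colon V\hookrightarrow X$, $\shL$ and $s$ as in Proposition
\ref{PROP:line_bundle}. By \ref{F:sections} and Proposition
\ref{PROP:vanishing} we can choose $n$ so large that $m\otimes s^n$ extends to
a section of $\shM|_V\otimes\shL^n$ and that $\Coho^2(X,j_*\shL^{2n})=0$. The
extended section is a map $\mu\colon\shL^{-n}\to\shM|_V$ that sends $s^{-n}$ to
$m$ over $U$. Let $\shF$ be the kernel of
\[
j_*\shL^{-n}\oplus\shM\longrightarrow j_*(\shM|_V),\qquad
(a,b)\longmapsto\mu(a)-b|_V .
\]
It is quasicoherent by \ref{F:affine}, and its restriction to $V$ is the graph
of $\mu$. Hence $\shF|_V\simeq\shL^{-n}$, and the projection $\shF\to\shM$
extends $\mu$.

Proposition \ref{PROP:gluing}, applied with $\shN=\shL^{-n}$, yields a vector
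bundle $\shE$ of rank $2$ and a map $\shE\to\shF$ that is surjective over
$V\supset U$. The image of the composition $\shE\to\shF\to\shM$ contains $m$.
\end{proof}

As in \cite{SV04} and \cite[5.2]{Gro12}, one passes to separated surfaces by
compactifying them.

\begin{cor}\label{COR:separated}
Let $A$ be a noetherian Jacobson ring, for instance a field or $\mathbb Z$.
Then the conclusion of Theorem \ref{THM:main} holds for every separated
$A$-scheme $X$ of finite type and of dimension $\leq2$.
\end{cor}

\begin{proof}
By Nagata's theorem \cite[4.1]{Con07}, $X$ is a dense open subscheme of a
proper $A$-scheme $\overline X$. Every coherent sheaf on $X$ extends to a
coherent sheaf on $\overline X$ \cite[Ex.~II.5.15]{Har77}. So we only have to
show that $\dim\overline X\leq2$.

Otherwise there is a chain of proper specializations
$y_0\rightsquigarrow y_1\rightsquigarrow y_2\rightsquigarrow y_3$ in
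$\overline X$ with $y_0$ generic, hence $y_0\in X$. The local ring of the
integral scheme $\overline{\{y_0\}}$ at $y_2$ is a noetherian domain of
dimension $\geq2$. It has infinitely many primes of height $1$, and only
finitely many of them contain a given non-zero ideal. So we may replace $y_1$
by a point of $X$. The same argument applied to
$y_1\rightsquigarrow y_2\rightsquigarrow y_3$ lets us assume $y_2\in X$. Since
$\dim X\leq2$, the point $y_2$ is closed in $X$. As $\overline X$ is Jacobson,
$y_2$ is then closed in $\overline X$, a contradiction.
\end{proof}

\begin{rem}
The proof of Theorem \ref{THM:main} applies unchanged to every noetherian
scheme $X$ of dimension $\leq2$ with affine diagonal such that
$\Coho^2(X,\shO_X)$ is finitely generated over $\Coho^0(X,\shO_X)$. The rank
cannot be lowered to $1$. On an integral proper surface over a field with
trivial Picard group \cite{Sch99}, a quotient of a sum of line bundles is
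globally generated, whereas the ideal sheaf of a closed point has no non-zero
global section.
\end{rem}

\end{document}
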